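\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An angle estimate for tangential Loewner hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lind proved that a driving function which vanishes at time $1$ and lies above
$a(1-t)^r$, with $a\geq 4$ and $r\in(0,1/2)$, generates a Loewner hull that is
tangent to the real line at its leftmost real point, with order of contact at
least $2-2r$. We give a one-page proof of this theorem by integrating a single
identity for an angle along the Loewner flow. The proof gives explicit
constants and raises the order of contact to $1/(2r)$, which we show is best
possible.
\end{abstract}

\tableofcontents

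\section{Introduction and results}\label{intro}

A continuous real function $\lambda$ determines, by way of the Loewner
equation, an increasing family of hulls $K_t$ in the closed upper halfplane.
The shape of these hulls depends on how the increments of $\lambda$ compare
with the square root of elapsed time (see, for example, \cite{KNK},
\cite{LMR}, \cite{KLS}, \cite{ZZ}).

This paper concerns driving functions that fall to their final value faster
than any multiple of a square root. We bound the angle at which each point of
the final hull is seen from the leftmost real point of that hull. Arguments of
points in the upper halfplane are always taken in $(0,\pi)$.

\begin{thm}\label{main}
Let $a\geq 4$ and $r\in(0,1/2)$, and let $K_t$ be the hulls generated by a
continuous function $\lambda:[0,1]\to\mathbb{R}$ with
\begin{equation}\label{hyp}
\lambda(1)=0 \qquad\text{and}\qquad
\lambda(t)\geq a(1-t)^r \ \text{ for } t\in[0,1].
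\end{equation}
Set $p=\inf(K_1\cap\mathbb{R})$ and $A=\frac{4}{a(1-2r)}$. Then every
$z=x+iy\in K_1$ with $y>0$ satisfies
\begin{equation}\label{angle}
\arg(z-p)\leq A\,y^{1-2r}.
\end{equation}
Moreover, with $C=(2A)^{1/(2r)}$ and $\rho=\min\{1,A^{-1/(1-2r)}\}$, every
$z=x+iy\in K_1$ with $|z-p|\leq\rho$ satisfies
\begin{equation}\label{cusp}
0\leq p\leq x \qquad\text{and}\qquad 0\leq y\leq C(x-p)^{1/(2r)}.
\end{equation}
\end{thm}

In \eqref{cusp} we have $0\leq x-p\leq 1$, and
$\frac{1}{2r}-(2-2r)=\frac{(1-2r)^2}{2r}>0$. Hence Theorem \ref{main}
contains the following theorem of Lind, with a neighborhood of $p$ whose
radius depends only on $a$ and $r$.

\begin{thm}[Theorem 1.1 in \cite{Li}]\label{Lindthm}
Under hypothesis \eqref{hyp}, with $a\geq4$ and $r\in(0,1/2)$, there is a
constant $C=C(a,r)>0$ such that all points $x+iy$ of $K_1$ sufficiently close
to $p$ satisfy $x\geq 0$ and $0\leq y\leq C(x-p)^{2-2r}$.
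\end{thm}

Theorem \ref{Lindthm} has two close predecessors. Lind, Marshall and Rohde
\cite{LMR} found the angle at which the trace returns to the real line for
sufficiently regular driving functions asymptotic to $\kappa\sqrt{1-t}$,
$\kappa>4$. Kobayashi, Lind and Starnes \cite{KLS} obtained the exponent
$2-2r$ at the starting point of a hull when $\lambda(0)=0$ and
$\lambda(t)\geq at^r$. In the converse direction, the driving functions of
given tangential slits are studied in \cite{PV} and \cite{LW}.

The only earlier proof of Theorem \ref{Lindthm} that we know is the one in
\cite{Li}. It maps the hull down at each intermediate time, bounds the height
of the image by an occupation time lemma of Chen and Rohde \cite{CR}, and
carries this bound back by three estimates for the upward flow. A covering
argument, based on a result about accessible points, then settles the case of
large $a$. The other values of $a$ require rescaling, the distortion theorem
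and a further estimate for the flow.

Our proof needs only the differential equation, and it treats all $a\geq4$
together. We follow one point of the hull and one real point $q<p$, and we
watch the argument of their difference. This angle decreases to $0$, and its
derivative with respect to the height of the first point is exactly the
reciprocal of the distance from the second point to $\lambda$. Integrating
over the height gives \eqref{angle}.

The exponent produced by this argument cannot be increased.

\begin{prop}\label{sharp}
For each $a\geq4$ and $r\in(0,1/2)$ there are a non-increasing driving
function satisfying \eqref{hyp} and a constant $c>0$ such that $K_1$ contains
points $x+iy$ arbitrarily close to $p$ with $x>p$ and
$y\geq c(x-p)^{1/(2r)}$.
\end{prop}

Section \ref{LE} fixes notation, and Section \ref{Pf} gives the complete proof
of Theorem \ref{main}. The example for Proposition \ref{sharp}, which is not
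needed for that proof, is built in Section \ref{Ex}.

\section{Loewner equation background}\label{LE}

We recall the definitions, for which \cite[Chapter 4]{La} is a standard
reference. Let $\mathbb{H}$ be the upper halfplane and let
$\lambda:[0,1]\to\mathbb{R}$ be continuous. For
$z\in\overline{\mathbb{H}}\setminus\{\lambda(0)\}$, the chordal Loewner
equation is
\begin{equation}\label{loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z.
\end{equation}
Either the solution exists and avoids $\lambda(t)$ on all of $[0,1]$, or there
is a time $T\in(0,1]$ such that it exists on $[0,T)$ and tends to $\lambda(T)$
as $t\to T$. In the second case we say that $z$ is \emph{captured} at time
$T$. The point $\lambda(0)$ is captured at time $0$. The hull $K_t$ is the set
of points captured at or before time $t$, and $g_t$ maps
$\mathbb{H}\setminus K_t$ onto $\mathbb{H}$.

For $z=x+iy\in\mathbb{H}$ we write $z_t=x_t+iy_t=g_t(z)$, and for
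$q\in\mathbb{R}$ we write $q_t=g_t(q)\in\mathbb{R}$. The imaginary part of
\eqref{loewner} reads
\begin{equation}\label{imag}
\partial_t y_t=-\frac{2y_t}{|z_t-\lambda(t)|^2}.
\end{equation}
Thus $y_t$ is positive and decreasing before capture, and
$\partial_t(y_t^2)\geq-4$. If $z$ is captured at time $T\leq1$, then
$y_t\to0$ as $t\to T$, and we obtain the familiar height bound
\begin{equation}\label{height}
y_t^2\leq 4(1-t),\qquad t\in[0,T).
\end{equation}

\section{Proof of the angle estimate}\label{Pf}

Assume \eqref{hyp}, and note that it implies $\lambda(t)\geq4\sqrt{1-t}$. A
negative solution of \eqref{loewner} moves to the left and so never meets
$\lambda\geq0$. Hence $0\leq p\leq\lambda(0)$.

We first show that real points to the left of $p$ keep their distance from
$\lambda$. This is a form of the known comparison with the driving function
$4\sqrt{1-t}$, for which $2\sqrt{1-t}$ is a solution (see \cite{LR} and
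\cite{Li}). We include the proof.

\begin{lemma}\label{gap}
If $q<p$, then $q_t<2\sqrt{1-t}\leq\lambda(t)/2$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Since $q\notin K_1$ and $q<\lambda(0)$, we have $q_t<\lambda(t)$ on $[0,1]$.
In particular $q_1<0$, so the claim holds at $t=1$. If it fails somewhere,
let $s<1$ be the last time with $q_s=2\sqrt{1-s}$. On $(s,1)$ we have
$\lambda(t)-q_t>2\sqrt{1-t}$, and this gives the contradiction
\[
q_s=q_1+\int_s^1\frac{2\,dt}{\lambda(t)-q_t}
<\int_s^1\frac{dt}{\sqrt{1-t}}=2\sqrt{1-s}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any $z\in\mathbb{H}$ and $q\in\mathbb{R}$, as long as neither has been
captured, \eqref{loewner} gives
\[
\partial_t\log(z_t-q_t)
=\frac{1}{z_t-q_t}\left(\frac{2}{z_t-\lambda(t)}-\frac{2}{q_t-\lambda(t)}\right)
=\frac{\partial_t z_t}{\lambda(t)-q_t}.
\]
The last denominator is real, so taking imaginary parts yields
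\begin{equation}\label{key}
\partial_t\arg(z_t-q_t)=\frac{\partial_t y_t}{\lambda(t)-q_t}.
\end{equation}

Now let $z=x+iy\in\mathbb{H}$ be captured at time $T\leq1$, and let $q<p$. By
Lemma \ref{gap}, \eqref{hyp} and \eqref{height},
\[
\lambda(t)-q_t\geq\frac a2(1-t)^r
\geq\frac a2\Big(\frac{y_t}{2}\Big)^{2r}\geq\frac a4\,y_t^{2r},
\qquad t\in[0,T).
\]
As $t\to T$, the difference $z_t-q_t$ tends to $\lambda(T)-q_T$, which is
strictly positive by Lemma \ref{gap}, even when $T=1$. Hence
$\arg(z_t-q_t)\to0$. Since $y_t$ decreases from $y$ to $0$, integrating
\eqref{key} gives
\[
\arg(z-q)=\int_0^T\frac{-\partial_t y_t}{\lambda(t)-q_t}\,dt
\leq\frac4a\int_0^y\frac{du}{u^{2r}}=A\,y^{1-2r}.
\]
Letting $q$ increase to $p$ proves \eqref{angle}.

Finally, let $z=x+iy\in K_1$ with $|z-p|\leq\rho$. If $y=0$, then
\eqref{cusp} holds by the definition of $p$. If $y>0$, then
$\theta=\arg(z-p)$ satisfies $0<\theta\leq A\rho^{1-2r}\leq1$. Therefore
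$x>p$ and
\[
\frac{y}{x-p}=\tan\theta\leq2\theta\leq2A\,y^{1-2r}.
\]
This says that $y^{2r}\leq2A(x-p)$, which is \eqref{cusp}.
\end{proof}

The equation for the difference of two Loewner solutions is classical. It is
the usual way to see that $g_t$ is injective \cite[Chapter 4]{La}, and Zhang
and Zinsmeister \cite{ZZ} apply it to two real solutions near a capture time.
Using the height of a point in place of time is also a known device (see, for
instance, \cite{RS}). What we add is the observation that the imaginary part
\eqref{key}, integrated in this way, proves tangency directly.

\section{Discussion of sharpness and an example}\label{Ex}

The exponent $1/(2r)$ has a simple meaning. Hypothesis \eqref{hyp} allows
$\lambda$ to pause for a time $\epsilon$ at a value of order $\epsilon^r$, and
during the pause it grows a vertical slit of height $2\sqrt\epsilon$. To prove
Proposition \ref{sharp} we insert such a pause at every scale and check that
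the earlier part of the flow does not flatten the slits. Driving functions
with alternating constant and linear pieces are also used in \cite{Li}, to
produce a hull without a trace.

\begin{proof}[Proof of Proposition \ref{sharp}]
Set $b=4^ra/(1-4^{-r})$, $\epsilon_n=4^{-n}$ and $c_n=b\,\epsilon_n^r$ for
$n\geq0$. For each $n\geq1$, let $\lambda$ decrease linearly from $c_{n-1}$ to
$c_n$ on $[1-4\epsilon_n,1-2\epsilon_n]$ and equal $c_n$ on
$[1-2\epsilon_n,1-\epsilon_n]$. With $\lambda(1)=0$, this defines a continuous
non-increasing function on $[0,1]$. If $1\leq m<n$ and
$t\in[1-4\epsilon_m,1-\epsilon_m]$, then
$\lambda(t)-c_n\geq c_m-c_{m+1}=a(4\epsilon_m)^r\geq a(1-t)^r$. Thus, for
every $n\geq2$,
\begin{equation}\label{stairs}
\lambda(t)\geq c_n+a(1-t)^r,\qquad t\in[0,1-4\epsilon_n].
\end{equation}
In particular \eqref{hyp} holds.

Fix $n\geq2$ and write $\epsilon=\epsilon_n$, $\sigma=1-4\epsilon$ and
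$\tau=1-2\epsilon$. Choose $z=x+iy\in\mathbb{H}$ so that
$z_\tau=c_n+2i\sqrt\epsilon$. Then $z_t=c_n+2i\sqrt{1-\epsilon-t}$ for
$t\in[\tau,1-\epsilon)$, so $z\in K_1$. Also $y\geq y_\tau=2\sqrt\epsilon$.

We next bound $y$ from above. On $[\sigma,\tau]$ we have
$|\partial_tz_t|\leq2/y_t\leq1/\sqrt\epsilon$, and so
$|z_\sigma-z_\tau|\leq2\sqrt\epsilon$. This gives $y_\sigma\leq4\sqrt\epsilon$
and $x_\sigma-c_n<2\sqrt{1-\sigma}$. It follows that $x_t-c_n<2\sqrt{1-t}$ on
all of $[0,\sigma]$. Indeed, if $s<\sigma$ were the last time of equality,
then \eqref{stairs} would give $\lambda(t)-x_t>2\sqrt{1-t}$ on $(s,\sigma]$,
and hence
\[
x_s-c_n<2\sqrt{1-\sigma}+\int_s^\sigma\frac{dt}{\sqrt{1-t}}=2\sqrt{1-s},
\]
a contradiction. Using \eqref{stairs} again, we find that
$\lambda(t)-x_t\geq2(1-t)^r$ on $[0,\sigma]$. By \eqref{imag},
\[
y\leq y_\sigma\exp\left(\int_0^1\frac{dt}{2(1-t)^{2r}}\right)
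\leq L\sqrt\epsilon,\qquad\text{where } L=4e^{1/(2-4r)}.
\]

It remains to bound $x-p$. Let $q$ increase to $p$ in Lemma \ref{gap}. By
continuous dependence on the initial value, $p_t=g_t(p)$ exists on $[0,\tau]$
and satisfies $p_t\leq\lambda(t)/2$ there. We also have $p_\tau\geq0$, since
otherwise all real points near $p$ would be negative at time $\tau$ and would
never be captured, contrary to the definition of $p$. By \eqref{key} with
$q=p$, the angle $\arg(z_t-p_t)$ decreases on $[0,\tau]$, so its cotangent
increases. Therefore
\[
x-p\leq y\,\frac{c_n-p_\tau}{2\sqrt\epsilon}
\leq\frac{Lb}{2}\,\epsilon^r\leq\frac{Lb}{2}\,y^{2r}.
\]
As $n\to\infty$ we have $y\to0$, so \eqref{angle} shows that $x>p$ for large
$n$. The last display then gives $z\to p$ and $y\geq c(x-p)^{1/(2r)}$ with
$c=(2/(Lb))^{1/(2r)}$.
\end{proof}

\end{document}
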